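\documentclass[12pt]{amsart}
\usepackage{amssymb,fullpage}

\numberwithin{equation}{section}
\swapnumbers
\newtheorem{thm}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{cor}[equation]{Corollary}

\newcommand{\g}{\mathfrak g}
\newcommand{\te}{\mathfrak t}
\newcommand{\ut}{\mathfrak u}
\newcommand{\me}{\mathfrak m}
\newcommand{\z}{\mathfrak z}
\newcommand{\tri}{\mathfrak{sl}_2}
\newcommand{\bbk}{\Bbbk}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\cs}{\mathcal S}
\newcommand{\esi}{\varepsilon}
\newcommand{\ap}{\alpha}
\newcommand{\md}{/\!\!/}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Int}{Int}

\begin{document}

\title{On regular elements in periodically graded Lie algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section*{Introduction}

The subject of this note is a theorem of Panyushev on Vinberg's
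$\theta$-groups \cite[Theorem~4.2]{Pa}. We give an elementary proof of it,
whose main tool is a one-line computation with Chevalley generators.

We work over an algebraically closed field $\bbk$ of characteristic $0$.
Let $\g$ be a semisimple Lie algebra of rank $l$ with Killing form $\Phi$,
and let $G=\Int\g\subset\Aut\g$ be its adjoint group. (Passing to the simply
connected cover, as in \cite{Pa}, changes neither orbits nor invariants.)
The centralisers of $x\in\g$ in $\g$ and in $G$ are written $\z(x)$ and
$Z_G(x)$.

An automorphism $\theta$ of order $m$ defines a grading
$\g=\bigoplus_{i\in\ZZ_m}\g_i$, and the connected subgroup $G_0\subset G$
with Lie algebra $\g_0$ acts on $\g_1$. Following \cite{Pa}, call $\theta$
\emph{S-regular} when some element of $\g_1$ is regular semisimple in $\g$,
\emph{N-regular} when some element of $\g_1$ is regular nilpotent in $\g$,
and \emph{locally free} when $\z(x)\cap\g_0=0$ for some $x\in\g_1$.
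For S-regular $\theta$, Panyushev's theorem expresses $\dim\g_i$ and
$\dim\g_1\md G_0$ through the exponents of $\g$. Its principal assertion is
that
\begin{center}
\emph{an S-regular, locally free automorphism is N-regular.}
\end{center}

The proof in \cite{Pa} compares $\theta$ with an N-regular automorphism $\tau$
of the same order in the coset $G\theta$. The dimension of a Cartan subspace
for $\tau$ is computed from Kostant's results on the basic invariants at a
regular nilpotent element \cite{Ko1} and Vinberg's theorem on the fibres of
$\g_1\to\g_1\md G_0$ \cite{Vi1}. This subspace is placed in a $\tau$-stable
Cartan subalgebra, where Springer's conjugacy theorem for regular elements
\cite[6.4]{Sp} is applied. The later treatments by Reeder, Levy, Yu and Gross
\cite[Prop.~12]{RLYG} and by Adams, He and Nie \cite[Prop.~4.1]{AHN} both
invoke results of \cite{Pa}. Closest in spirit to this note is the work of
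Oblomkov and Yun \cite[\S\,3]{OY}, where regular elements of the Weyl group
are related to the gradings defined by such $\tau$ by means of Kostant's
section.

Our proof of the principal assertion uses neither Springer's theory, nor
Vinberg's, nor Kostant's section. In fact, no invariant polynomial occurs in
it. We write down one automorphism $\mu$ and check directly that it is
conjugate both to $\theta$ and to $\tau$.

Section~1 fixes notation and lists the two textbook facts on which we rely.
Section~2 contains two short lemmas, and the whole theorem is proved in
Section~3. Its numerical assertions are the easy part, and there we only spell
out the known arguments in a direct form. Section~4 is a supplement. It shows
that the same two lemmas give the other central result of \cite{Pa}, the
description of $\bbk[\g_1]^{G_0}$ and of a Kostant--Weierstrass section for
N-regular $\theta$.

\section{Periodic gradings and regular elements}

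Let $\theta\in\Aut\g$ have order $m$, and choose a primitive $m$-th root of
unity $\zeta$. For a $\theta$-stable subspace $V\subset\g$, write $V_i$ for
the $\zeta^i$-eigenspace of $\theta$ in $V$. Being $\theta$-invariant, $\Phi$
pairs $\g_i$ non-trivially only with $\g_{-i}$.

Once a Cartan subalgebra $\te$ is given, we use the following notation:
$T\subset G$ is its torus, $W=N_G(T)/T$, and $\ap_1,\dots,\ap_l$ is a base of
the root system, with reflections $s_i$ and Chevalley generators
$e_i,h_i,f_i$. The sums of the positive and of the negative root spaces are
$\ut^+$ and $\ut^-$, and $U^\pm\subset G$ are the corresponding unipotent
groups. Put
\[
 e=e_1+\dots+e_l ,
\]
a regular nilpotent element, and define $h\in\te$ by $\ap_i(h)=2$ for all $i$.
No root vanishes on $h$, so $h$ is regular. The two standard facts are these.

\begin{itemize}
\item[\sf (A)] \emph{If $y\in\te$ is regular, then $Z_G(y)=T$ and
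$U^\pm y=y+\ut^\pm$.}
\item[\sf (B)] (Chevalley) \emph{Restriction is an isomorphism
$\bbk[\g]^G\to\bbk[\te]^W$, and these are polynomial algebras on $l$
homogeneous generators.}
\end{itemize}
(For (A), note that $Z_G(y)$ normalises $\z(y)=\te$ and that $y$ has trivial
stabiliser in $W$. The orbit $U^\pm y$ is open in $y+\ut^\pm$ because
$[\ut^\pm,y]=\ut^\pm$, and it is closed because $U^\pm$ is unipotent.)

As $\theta$ has finite order, free homogeneous generators $F_1,\dots,F_l$ of
$\bbk[\g]^G$ may be taken to satisfy $F_j\circ\theta^{-1}=\esi_jF_j$ with
$\esi_j^m=1$. Let $\deg F_j=m_j+1$ and, as in \cite{Pa},
\[
 k_i=\#\{\,j\mid \esi_j\zeta^{m_j}=\zeta^i\,\}\qquad(i\in\ZZ_m).
\]

\section{Two lemmas}

\begin{lem}\label{key}
For all $y\in\te$ and $w\in W$, the elements $e+y$ and $e+wy$ lie in the same
$U^-$-orbit.
\end{lem}

\begin{proof}
The $s_i$ generate $W$, so it is enough to treat $w=s_i$. From
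$[f_i,e]=-h_i$, $[f_i,y]=\ap_i(y)f_i$ and $[f_i,h_i]=2f_i$ we get, for
$c\in\bbk$,
\[
 \exp(c\ad f_i)(e+y)=e+(y-ch_i)+c\,(\ap_i(y)-c)f_i .
\]
For $c=\ap_i(y)$ the right-hand side is $e+s_iy$.
\end{proof}

This formula is the constant-coefficient case of a well-known gauge
transformation of Miura opers; see, e.g., Mukhin and Varchenko
\cite[\S\,3]{MV}. The next lemma is Springer's way of computing eigenvalues
\cite[4.2,\,6.4]{Sp}. It is needed only for the numerical statements.

\begin{lem}\label{eigen}
Let $x\in\g_1$, and let $V\subset\g$ be a $\theta$-stable subspace such that
the linear forms $\lambda_j=(dF_j)_x|_V$, $1\le j\le l$, are a basis of $V^*$.
Then $\dim V_i=k_{-i}$ for all $i$.
\end{lem}

\begin{proof}
Differentiate $F_j\circ\theta=\esi_j^{-1}F_j$ at $x$. Since
$(dF_j)_{\theta x}=(dF_j)_{\zeta x}=\zeta^{m_j}(dF_j)_x$, the result is
$\lambda_j\circ\theta=(\esi_j\zeta^{m_j})^{-1}\lambda_j$. So the eigenvalues
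of $\theta$ on $V$ are the numbers $(\esi_j\zeta^{m_j})^{-1}$.
\end{proof}

\section{S-regular periodic gradings}

\begin{thm}[{\cite[Theorem~4.2]{Pa}}]\label{main}
Let $\theta$ be an S-regular automorphism of order $m$.
\begin{itemize}
\item[\sf (i)] One has $k_i=k_{-i}$ for all $i$, and
$\dim\g_1\md G_0=k_{-1}$.
\item[\sf (ii)] One has $\dim\g_i-k_i=(\dim\g-l)/m$ for all $i$. In
particular, $\dim\g_i+k_0=\dim\g_0+k_i$.
\item[\sf (iii)] If, in addition, $\theta$ is locally free, then it is
N-regular.
\end{itemize}
\end{thm}

\begin{proof}
Take a regular semisimple $x\in\g_1$, and apply the notation of Section~1 to
the $\theta$-stable Cartan subalgebra $\te=\z(x)$. The decomposition
$\g=\te\oplus\me$, where $\me=[\g,x]$, is $\theta$-stable.

\smallskip
(i) Given $\lambda\in\te^*$, choose $p\in\bbk[\te]$ whose differential is
$\lambda$ at $x$ and zero at the other points of $Wx$. As $x$ has trivial
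stabiliser in $W$, the invariant $\sum_{w\in W}p\circ w$ has differential
$\lambda$ at $x$. By (B), the $l$ forms $(dF_j)_x|_\te$ therefore span
$\te^*$, and Lemma~\ref{eigen} gives $\dim\te_i=k_{-i}$. The form $\Phi$ puts
$\te_i$ and $\te_{-i}$ in duality, whence $k_i=k_{-i}$.

The differentials at $x$ of the $G_0$-invariants $F_j|_{\g_1}$ restrict to a
spanning set of $\te_1^*$, so $\dim\g_1\md G_0\ge\dim\te_1$. On the other hand,
$\g_1=[\g_0,x]\oplus\te_1$, so the action map $G_0\times\te_1\to\g_1$ has
surjective differential at $(1,x)$ and is dominant. Thus $\bbk[\g_1]^{G_0}$
embeds in $\bbk[\te_1]$, which gives the opposite inequality.

\smallskip
(ii) The operator $\ad x$ is invertible on $\me$ and maps $\me_i$ into
$\me_{i+1}$. Hence every $\me_i$ has dimension $(\dim\g-l)/m$, while
$\dim\te_i=k_i$ by (i).

\smallskip
(iii) Being regular semisimple and having zero centraliser in $\g_0$ are
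non-empty open conditions on $x\in\g_1$. So we may take $x$ with $\te_0=0$.

The group $W$ is transitive on the bases of the root system, and $T$ rescales
the $e_i$ independently. Hence there is $n\in N_G(T)$ such that $\tau=n\theta$
permutes the simple roots and $\tau(e)=\zeta e$. Then $\tau$ fixes $h$,
normalises $U^-$, and sends $x$ to $\zeta\,wx$, where $w=nT\in W$.
Lemma~\ref{key} provides $u\in U^-$ with $u(e+wx)=e+x$. Put $\mu=u\tau$, so
that
\[
 \mu(e+x)=\zeta\,(e+x).
\]

\emph{The automorphism $\mu$ is $G$-conjugate to $\theta$.}
By (A), $e+x=ax$ for some $a\in U^+$. Both $a^{-1}\mu a$ and $\theta$ lie in
$G\theta$ and multiply $x$ by $\zeta$. Hence $a^{-1}\mu a=s\theta$ with
$s\in Z_G(x)=T$. The endomorphism $t\mapsto t\,\theta t^{-1}\theta^{-1}$ of
$T$ is surjective, since its differential $1-\theta|_\te$ has kernel
$\te_0=0$. Thus $s\theta=t\theta t^{-1}$ for some $t\in T$.

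\emph{The automorphism $\mu$ is $G$-conjugate to $\tau$.}
We now know that $\mu$ has order $m$. It preserves the affine space $h+\ut^-$,
and so fixes the point $\frac1m\sum_{r=0}^{m-1}\mu^r(h)$ of that space. By (A),
this point is $bh$ for some $b\in U^-$. Both $b^{-1}\mu b$ and $\tau$ lie in
$U^-\tau$ and fix $h$. As $U^-\cap Z_G(h)=U^-\cap T=\{1\}$, they are equal.

Consequently $\theta=g\tau g^{-1}$ for some $g\in G$, and the regular
nilpotent element $g(e)$ belongs to $\g_1$.
\end{proof}

The automorphism $\tau$ is the one in Antonyan's existence theorem
\cite[Theorem~3.2]{Pa}; it is called principal in \cite{RLYG}. The
surjectivity argument on $T$ is standard, and occurs in the proof of
\cite[Theorem~2.2]{Pa}. That theorem was an ingredient of the original proof
of (iii). Here it is a consequence.

\begin{cor}
Two S-regular, locally free automorphisms of order $m$ in the same coset of
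$G$ are $G$-conjugate.
\end{cor}

\begin{proof}
All pairs $(e,h)$ constructed as in Section~1 are $G$-conjugate; fix one. By
the proof of (iii), each of the two automorphisms is $G$-conjugate to an
element of the given coset that fixes $h$ and multiplies $e$ by $\zeta$. Two
such elements differ by an element of $T$ fixing every $e_i$, and hence
coincide.
\end{proof}

\noindent\emph{Remark.}
The two conjugacy arguments in (iii) do not use that $\zeta$ is primitive.
They apply to any $\theta$ of finite order with a regular semisimple
eigenvector $x$ such that $\theta$ fixes no non-zero vector of $\z(x)$. This
is the generality of \cite[Prop.~4.1]{AHN}.

\section{Applications to invariants and KW-sections}

An affine subspace $\mathcal A\subset\g_1$ is a \emph{Kostant--Weierstrass
section} (KW-section) if restriction
$\bbk[\g_1]^{G_0}\to\bbk[\mathcal A]$ is an isomorphism. For N-regular
$\theta$ we obtain one by taking fixed points in Kostant's section
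\cite[Theorem~7]{Ko1}. To keep the account self-contained, we first derive
Kostant's theorem from Lemma~\ref{key}. The other ingredients are familiar:
the product decomposition from \cite{Ko2}, and the density argument for the
injectivity of the Miura map (cf.\ \cite[Theorem~5.17]{Ar}).

\begin{prop}[Kostant]\label{slice}
Let $\{e,h,f\}$ be an $\tri$-triple with $e$ regular, and put $\cs=e+\z(f)$.
Then restriction $\bbk[\g]^G\to\bbk[\cs]$ is an isomorphism.
\end{prop}

\begin{proof}
Such triples are all conjugate, so we may assume that $e$ and $h$ are as in
Section~1. The affine space $X=e+\te+\ut^-$ is $U^-$-stable and contains
$\cs$. Let $\g^{j}$ be the $(-2j)$-eigenspace of $\ad h$, and write $v^{j}$
for the component of $v\in\g$ in $\g^j$. For $j\ge0$, $\tri$-theory shows that
$\ad e$ is injective on $\g^{j+1}$ and that
$\g^{j}=[\g^{j+1},e]\oplus(\z(f)\cap\g^{j})$. If $z\in\ut^-$ and $v\in\z(f)$,
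then the component of $\exp(\ad z)(e+v)$ in $\g^{j}$ equals
\[
 [z^{j+1},e]+v^{j}+
 (\text{a polynomial in } z^{1},\dots,z^{j},\,v^{0},\dots,v^{j-1}).
\]
Solving successively for $(z^{j+1},v^j)$, $j=0,1,\dots$, we see that the
action map $U^-\times\cs\to X$ is an isomorphism. Thus restriction identifies
$\bbk[X]^{U^-}$ with $\bbk[\cs]$.

For $p\in\bbk[X]^{U^-}$, the function $y\mapsto p(e+y)$ on $\te$ is
$W$-invariant by Lemma~\ref{key}. It also determines $p$. Indeed, for regular
$y$ the map $\ut^-\to(\te+\ut^-)/\te$, $z\mapsto[z,e+y]$, is triangular in a
basis of root vectors, with non-zero diagonal entries $\ap(y)$, $\ap>0$; so
$U^-(e+\te)$ is dense in $X$. We obtain homomorphisms
\[
 \bbk[\g]^G\longrightarrow\bbk[X]^{U^-}\hookrightarrow\bbk[\te]^W .
\]
By (A), each $F\in\bbk[\g]^G$ satisfies $F(e+y)=F(y)$ for regular $y\in\te$,
and hence for all $y\in\te$. So the composite is the isomorphism (B), and both
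arrows are bijective.
\end{proof}

By the graded Morozov--Jacobson theorem \cite[\S\,2]{Vi2}, each non-zero
nilpotent $e\in\g_1$ belongs to an $\tri$-triple with $h\in\g_0$ and
$f\in\g_{-1}$. Such a triple is called \emph{$\theta$-adapted}.

\begin{thm}[{cf.\ \cite[Theorems~3.3 and 3.5]{Pa}}]\label{KW}
Let $\theta$ be N-regular of order $m$, and let $\{e,h,f\}$ be a
$\theta$-adapted triple with $e$ regular.
\begin{itemize}
\item[\sf (i)] The functions $F_j|_{\g_1}$ with $\esi_j\zeta^{m_j+1}=1$ freely
generate $\bbk[\g_1]^{G_0}$. In particular, $\bbk[\g]^G\to\bbk[\g_1]^{G_0}$ is
surjective and $\dim\g_1\md G_0=k_{-1}$.
\item[\sf (ii)] The affine space $\mathcal A=e+\z(f)_1$ is a KW-section.
\item[\sf (iii)] One has $\dim\z(e)_i=k_i$ and
$\dim\g_{i+1}-\dim\g_i=k_{-i-1}-k_i$ for all $i$.
\end{itemize}
\end{thm}

\begin{proof}
By Proposition~\ref{slice}, $F_1,\dots,F_l$ are coordinates on $\cs$. The
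decomposition $\g=[\g,e]\oplus\z(f)$ is $\theta$-stable, so
\begin{equation}\label{split}
 \g_{i+1}=[\g_i,e]\oplus\z(f)_{i+1}.
\end{equation}

(i), (ii) The map $\zeta\theta^{-1}$ preserves $\cs$, has $\mathcal A$ as its
fixed set in $\cs$, and multiplies the coordinate $F_j$ by
$\esi_j\zeta^{m_j+1}$. Therefore the $F_j$ with $\esi_j\zeta^{m_j+1}=1$ freely
generate $\bbk[\mathcal A]$. By \eqref{split} with $i=0$, the set
$G_0\mathcal A$ is dense in $\g_1$, so
$\bbk[\g_1]^{G_0}\to\bbk[\mathcal A]$ is injective. Both assertions follow.

(iii) Lemma~\ref{eigen}, with $x=e$ and $V=\z(f)$, gives
$\dim\z(f)_i=k_{-i}$. The space $\z(e)=[\g,e]^\perp$ is dual to $\z(f)$ under
$\Phi$, so $\dim\z(e)_i=k_i$. Now take dimensions in \eqref{split}.
\end{proof}

Together with Theorem~\ref{main}(iii), this recovers
\cite[Corollary~4.3]{Pa}.

\begin{cor}
For every S-regular, locally free $\theta$, the action of $G_0$ on $\g_1$ has
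a KW-section, and each of its polynomial invariants extends to a $G$-invariant
on $\g$.
\end{cor}

\begin{thebibliography}{RLYG}

\bibitem[AHN]{AHN} {\sc J.~Adams, X.~He, S.~Nie}.
From conjugacy classes in the Weyl group to semisimple conjugacy classes,
arXiv:1903.04089.

\bibitem[Ar]{Ar} {\sc T.~Arakawa}.
Introduction to W-algebras and their representation theory, arXiv:1605.00138.

\bibitem[Ko1]{Ko1} {\sc B.~Kostant}.
Lie group representations on polynomial rings,
{\it Amer. J. Math.} {\bf 85}(1963), 327--404.

\bibitem[Ko2]{Ko2} {\sc B.~Kostant}.
On Whittaker vectors and representation theory,
{\it Invent. Math.} {\bf 48}(1978), 101--184.

\bibitem[MV]{MV} {\sc E.~Mukhin, A.~Varchenko}.
Miura opers and critical points of master functions, arXiv:math/0312406.

\bibitem[OY]{OY} {\sc A.~Oblomkov, Z.~Yun}.
Geometric representations of graded and rational Cherednik algebras,
{\it Adv. Math.} {\bf 292}(2016), 601--706; arXiv:1407.5685.

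\bibitem[Pa]{Pa} {\sc D.I.~Panyushev}.
On invariant theory of $\theta$-groups,
{\it J. Algebra} {\bf 283}(2005), 655--670; arXiv:math/0307248.

\bibitem[RLYG]{RLYG} {\sc M.~Reeder, P.~Levy, J.-K.~Yu, B.H.~Gross}.
Gradings of positive rank on simple Lie algebras,
{\it Transform. Groups} {\bf 17}(2012), 1123--1190; arXiv:1307.5765.

\bibitem[Sp]{Sp} {\sc T.A.~Springer}.
Regular elements of finite reflection groups,
{\it Invent. Math.} {\bf 25}(1974), 159--198.

\bibitem[Vi1]{Vi1} {\sc E.B.~Vinberg}.
The Weyl group of a graded Lie algebra,
{\it Math. USSR-Izv.} {\bf 10}(1976), 463--495.

\bibitem[Vi2]{Vi2} {\sc E.B.~Vinberg}.
Classification of homogeneous nilpotent elements of a semisimple graded Lie
algebra, {\it Selecta Math. Sovietica} {\bf 6}(1987), 15--35.

\end{thebibliography}
\end{document}
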